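# Kinetic Langevin annealing: the exact convergence rate, with no decay-rate condition on the step size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study simulated annealing driven by kinetic Langevin dynamics at temperature $\varepsilon_t\sim E/\log t$. When $E$ exceeds Hajek's critical depth, we prove a full large deviation principle. It gives $\mathbb P(U(X_t)>\min U+\delta)=t^{-\delta/E+o(1)}$ for every $\delta>0$, with no assumption on the critical points of $U$. The result holds for the diffusion, for the scheme of He, Tan and Wu, and for the Euler–Maruyama scheme, with steps that tend to zero arbitrarily slowly. If $\min U$ is an isolated critical value, a small constant step already gives any prescribed fraction of this exponent.

## 1. Introduction

### Setting

Throughout, $U\in C^\infty(\mathbb R^d)$, $\min U=0$, $\nabla U$ is $L$-Lipschitz, and $x\cdot\nabla U(x)\ge a_0|x|^2-a_1$ with $a_0>0$. For $z=(x,y)\in\mathbb R^{2d}$ put
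$$H(z)=U(x)+\tfrac12|y|^2,\qquad b(z)=(y,\,-\nabla U(x)-y).$$
As in [HTW], the friction is normalized to $1$. We identify $x$ with $(x,0)$. The compact set $K=\{\nabla U=0\}$ is then the zero set of $b$, and $|b(z)|\to\infty$ as $|z|\to\infty$.

Take a grid $0=T_0<T_1<\cdots\to\infty$ with steps $h_k=T_{k+1}-T_k$, and let $\underline t$ be the last grid time $\le t$. Fix a Lipschitz map $\bar b$ with $\bar b(z,z)=b(z)$. We study $Z=(X,Y)$ solving
$$dZ_t=\bar b(Z_t,Z_{\underline t})\,dt+\big(0,\sqrt{2\varepsilon_{\underline t}}\,dB_t\big).\tag{1}$$
This includes:

- the scheme of [HTW], where $\bar b(z,z')=(y,-\nabla U(x')-y)$;
- the Euler–Maruyama scheme, where $\bar b(z,z')=b(z')$;
- the diffusion, for which every $t$ counts as a grid time and the steps are $0$.

We call $Z$ an *annealing process* if $\varepsilon$ is positive, measurable and locally bounded, $\varepsilon_t\log t\to E\in(0,\infty)$, and $Z_0$ is independent of $B$ with $\mathbb E|Z_0|^q<\infty$ for some $q>0$.

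A *well* of level $\ell\in(0,\infty]$ is a connected component $\Omega$ of $\{U<\ell\}$. Its *bottom* is $\arg\min_\Omega U\subset K$, and its *depth* is $\ell-\min_\Omega U$. Hajek's constant [H] is
$$D_*=\sup\{\operatorname{depth}\Omega:\ \min\nolimits_\Omega U>0\},\qquad \sup\emptyset=0 .$$
Let $E_*$ be the largest barrier from a local minimizer to a global one, as in [HTW]. Then $D_*\le E_*$. The inequality can be strict, because $E_*$ also counts barriers between global minimizers.

### Previous results

He, Tan and Wu [HTW] assume in addition finitely many nondegenerate local minima and a smooth initial density. For $E>E_*$ they prove
$$\mathbb P(U(X_t)>\delta)\le t^{-r+o(1)},\qquad r=\min\Big\{\frac\delta E,\ \frac12\Big(1-\frac{E_*}E\Big)\Big\}.$$
For their scheme they also need a Lipschitz Hessian and $h_k=O(T_k^{-1/2})$. This gives at best the exponent $2r/3$ in the number $k$ of iterations. They leave Euler–Maruyama open.

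Monmarché [Mo] obtained the exponent $r$ for a variant with growing friction. Journel and Monmarché [JM] proved convergence of the diffusion, without a rate, under much weaker growth conditions. They also proved its failure under fast cooling. Wang and Zhu [WZ1] keep the exponent $r$ in time. They obtain the iteration exponents $3r/(4+E_*/E)$ for the UBU scheme and $4r/(5+E_*/E)$ for a third-order dynamics.

For overdamped dynamics, Márquez [Ma] proved large deviation estimates for the diffusion at small $\delta$. Tang and Zhou [TZ] obtained the exponent $r$ for all $\delta$ and asked whether it is optimal. Wang and Zhu [WZ2] recently obtained the exponent $\delta/E$ under a Poincaré-type hypothesis that rules out non-global traps, with a matching lower bound under an accessibility condition. Their implicit scheme uses $h_k\asymp T_k^{-a}$ with $a>0$, and has iteration exponent $\delta/(E(1+a))$. They allow unbounded Hessians, which we do not.

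### New results

**Theorem 1.** Let $Z$ be an annealing process with $h_k\to0$, and let $t\to\infty$ through grid times.

(i) If $E>D_*$, then for all closed $F$ and open $G$ in $\mathbb R^{2d}$,
$$\limsup\frac{\log\mathbb P(Z_t\in F)}{\log t}\le-\frac{\inf_FH}{E},\qquad \liminf\frac{\log\mathbb P(Z_t\in G)}{\log t}\ge-\frac{\inf_GH}{E}.$$
In particular, for every $\delta>0$,
$$\mathbb P(U(X_t)>\delta)=t^{-\delta/E+o(1)}.$$

(ii) If $E<D_*$, then $\mathbb P(\liminf_t U(X_t)>0)>0$.

**Theorem 2.** Suppose that $E>D_*$ and that $0$ is isolated among the critical values of $U$. For each $\eta\in(0,1)$ there is $h_*=h_*(U,\bar b,E,\eta)>0$ with the following property. If an annealing process has $\limsup h_k\le h_*$, then for every $\delta>0$ and all large $k$,
$$\mathbb P(H(Z_{T_k})\ge\delta)\le T_k^{-(1-\eta)\delta/E}.$$

The extra hypothesis of Theorem 2 holds under the assumptions of [HTW], and for every real-analytic $U$.

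Thus the term $\frac12(1-E_*/E)$ can be removed, and the remaining exponent is exact. With $h_k=1/\log(k+2)$, the failure probability after $k$ iterations is $k^{-\delta/E+o(1)}$. With a small constant step it is $O(k^{-(1-\eta)\delta/E})$, and one step size serves all $\delta$.

Both theorems also hold for overdamped dynamics (Section 7), which answers the question of [TZ] for our class of potentials. We do not treat $E=D_*$, and neither the $o(1)$ terms nor $h_*$ are explicit.

### Method

We compare the scheme with the diffusion only on bounded time intervals, through Freidlin–Wentzell estimates [FW]. Long times are handled by balancing probability fluxes across cuts on the exponential scale. This idea is due to Connors and Kumar [CK] for finite chains and to Puhalskii [P] for invariant measures; see also Tsitsiklis [T].

Suitable cuts exist by a version of Sard's theorem, in the spirit of [FFR]. Flux balance gives only time-averaged bounds. We pass to fixed times by an argument on the depths of wells.

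Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Preliminary estimates

For continuous $f$ with $f_0=0$, let $\zeta=\Psi(z,f)$ solve
$$\zeta_t=z+\int_0^t\bar b(\zeta_s,\zeta_{\underline s})\,ds+(0,f_t).$$
Write $\Psi^0$ when the steps are $0$. Let $S(f)=\frac14\int|\dot f|^2$, with $S(f)=\infty$ if $f$ is not absolutely continuous. In the supremum norm on $[0,T]$, Gronwall's lemma gives, for every grid,
$$\begin{gathered}\|\Psi(z,f)-\Psi(z,f')\|\le C_T\|f-f'\|,\qquad \|\Psi(z,f)\|\le C_T(1+|z|+\|f\|),\\ \|\Psi(z,f)-\Psi^0(z,f)\|\le C_T\sup_{s\le T}|\Psi^0_s(z,f)-\Psi^0_{\underline s}(z,f)|.\end{gathered}\tag{2}$$

**Lemma 1 (confinement).** There are $\bar h,c,C>0$, depending only on $U$ and $\bar b$, with the following property. Suppose that after a grid time $t_0$ the steps are at most $\bar h$ and $\varepsilon\le\bar\varepsilon\le1$. Then for $t\ge t_0$ and $a\ge1$,
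$$\mathbb P\big(|Z_t|>C(e^{-c(t-t_0)}|Z_{t_0}|+a)\big)\le Ce^{-a^2/\bar\varepsilon}.$$

*Proof.* For small $\kappa>0$, the function $R=H+\kappa x\cdot y$ satisfies $c|z|^2-C\le R\le C|z|^2+C$ and
$$b\cdot\nabla R=-(1-\kappa)|y|^2-\kappa x\cdot y-\kappa x\cdot\nabla U\le-cR+C.$$
Hence $|\Psi^0_t(z,0)|\le C(e^{-ct}|z|+1)$. By (2), we can choose $T$ and then $\bar h\le1$ so that
$$|\Psi_t(z,f)|\le\tfrac12|z|+C\big(1+\sup\nolimits_{s\le t}|f_s|\big)\qquad(T\le t\le T+1).$$

Cut $[t_0,t]$ at grid times into blocks with lengths in $[T,T+1]$, followed by one shorter block. Iterating gives
$$|Z_t|\le C\Big(e^{-c(t-t_0)}|Z_{t_0}|+1+\sum_{j\ge0}2^{-j}\Gamma_j\Big),$$
where $\Gamma_j$ is the largest noise increment from the start of the $j$-th block, counted from the end. For large $C'$, the Gaussian maximal inequality gives $\mathbb P(\Gamma_j>C'a(3/2)^j)\le2d\,e^{-a^2(9/4)^j/\bar\varepsilon}$. Sum over $j$. ∎

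Consequently, an annealing process with $\limsup h_k<\bar h$ satisfies, for all large $t$ and all $a\ge1$,
$$\mathbb P(|Z_t|>Ca)\le Ct^{-a^2/(2E)}+e^{-\sqrt t},\qquad C=C(U,\bar b).\tag{3}$$
Indeed, fix a large $t_0$. By (2), $\mathbb E|Z_{t_0}|^q<\infty$. Markov's inequality and Lemma 1 with $a=t$ show that $|Z_{\underline{t/2}}|\le e^{ct/2}$, except with probability $e^{-\sqrt t}$. Now apply Lemma 1 from time $\underline{t/2}$ with $\bar\varepsilon=2E/\log t$.

**Lemma 2 (energy inequality).** For $\eta\in(0,1)$ there are $\bar h_\eta,c_\eta,C_\eta>0$ such that, if the steps are at most $\bar h_\eta$ and $\zeta=\Psi(z,f)$ with $S(f)<\infty$, then
$$(1-\eta)H(\zeta_t)+c_\eta\int_0^t\big(|b(\zeta_s)|^2+|\dot\zeta_s|^2\big)ds\le(1+\eta)\big(H(z)+S(f)\big).\tag{4}$$
If moreover $0=\tau_0<\dots<\tau_T$ have spacings in $[\frac12,2]$, then
$$\min_{1\le j\le T}|b(\zeta_{\tau_j})|^2\le C_\eta\big(H(z)+S(f)\big)/T.\tag{5}$$

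*Proof.* Put $u=\dot f$, $p=\nabla U(x)$ and $Q=|y|^2+|p|^2+|u|^2$. Write $\dot\zeta=b(\zeta)+(0,u)+\omega$, where $|\omega_s|\le C|\zeta_s-\zeta_{\underline s}|$. For steps at most $h$ we have $\int_0^t|\omega|^2\le Ch^2\int_0^t|\dot\zeta|^2$. For small $h$ it follows that
$$\int_0^t\big(|b|^2+|\dot\zeta|^2\big)\le C\int_0^tQ,\qquad \int_0^t|\omega|^2\le Ch^2\int_0^tQ.$$

Use the classical modified energy $\mathcal L=H+\kappa\,y\cdot p$, with $\kappa=\eta/(16(L+1))$. Since $|p|^2\le2LU$, we have $|\mathcal L-H|\le\eta H$. Also $|\nabla\mathcal L|\le C\sqrt Q$, and
$$\dot{\mathcal L}=\big[y\cdot u-|y|^2\big]+\kappa\big[y\cdot\nabla^2U\,y-|p|^2-p\cdot y+p\cdot u\big]+\nabla\mathcal L\cdot\omega.$$
The first bracket is at most $\frac{1+\eta}4|u|^2-\frac\eta8(|u|^2+|y|^2)$. The second is at most $(L+1)|y|^2+|u|^2-\frac12|p|^2$. Therefore
$$\mathcal L(\zeta_t)-\mathcal L(z)\le(1+\eta)S(f)-\big(\tfrac\kappa2-Ch\big)\int_0^tQ,$$
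which gives (4).

Since $b$ is Lipschitz, $|b(\zeta_{\tau_j})|^2\le C\int_{\tau_{j-1}}^{\tau_j}(|b|^2+|\dot\zeta|^2)$. Summing over $j$ gives (5). ∎

A *path* is a curve $\Psi^0(z,f)$ of finite *cost* $S(f)$. Equivalently, it is a curve $(x,\dot x)$ with control $u=\ddot x+\dot x+\nabla U(x)$ and cost $\frac14\int|u|^2<\infty$.

Let $V(z,z')$ be the infimum of the costs of paths from $z$ to $z'$ whose duration is a positive integer. It satisfies the triangle inequality. Put $(x,y)^*=(x,-y)$.

**Lemma 3.**

(a) Along a path, the increase of $H$ is at most the cost. Moreover,
$$H(z)+V(z,z')=H(z')+V({z'}^*,z^*).$$
In particular, $U(x)+V(x,x')$ is symmetric in $x,x'\in\mathbb R^d$.

(b) $V(x,x)=0$ for $x\in K$, and $\sqrt V$ is finite and Lipschitz.

(c) For each $z$ there is $x\in K$ with $V(z,x)=0$.

(d) Let $K=K_-\sqcup K_+$ with $K_\pm$ compact and nonempty, and put
$$\Lambda=\min_{x\in K_-,\,x'\in K_+}\big(U(x)+V(x,x')\big).$$
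Then no component of $\{U<\Lambda\}$ meets both $K_-$ and $K_+$.

*Proof.* (a) We have $\dot H=y\cdot u-|y|^2=\frac14|u|^2-\frac14|u-2y|^2$, and $u-2y$ is the control of the time-reversed path.

(b) Resting at a point of $K$ costs nothing. To move an endpoint of a path by $v\in\mathbb R^{2d}$, add a cubic polynomial to $x(\cdot)$ on the first or last unit of time. This changes the control by at most $C|v|$ in $L^2$.

(c) Apply (5) with $f=0$ and let $T\to\infty$. The zero-cost path from $z$ approaches $K$ along a sequence of integer times. Now use (b).

(d) The closed sets $F_\pm=\{x\in\mathbb R^d:\min_{K_\pm}V(x,\cdot)=0\}$ contain $K_\pm$, and they cover $\mathbb R^d$ by (c). A connected set meeting both $K_-$ and $K_+$ therefore contains a point $x\in F_-\cap F_+$. Choose $x_\pm\in K_\pm$ with $V(x,x_\pm)=0$. By (a),
$$\Lambda\le U(x_-)+V(x_-,x)+V(x,x_+)=U(x).\qquad∎$$

**Lemma 4 (Sard property).** Suppose $g:K\to\mathbb R$ satisfies $g(x')-g(x)\le V(x',x)$ for all $x,x'\in K$. Then $g$ is continuous and $g(K)$ is Lebesgue-null.

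*Proof.* Continuity follows from Lemma 3(b). We show by induction on $k$ that $g(K\cap\psi(O))$ is null for every smooth map $\psi$ from an open set $O\subset\mathbb R^k$ to $\mathbb R^d$. The case $k=0$ is trivial, and the identity of $\mathbb R^d$ gives the lemma.

Let $F=\nabla U\circ\psi$. Call a zero of $F$ *flat* if all derivatives of $F$ vanish there. Every other zero lies in a hypersurface $\{\varphi=0,\ \nabla\varphi\ne0\}$, where $\varphi$ is a component of $F$ or one of its partial derivatives. Countably many $(k-1)$-dimensional charts cover these hypersurfaces, so the induction hypothesis handles the non-flat zeros.

For the flat zeros, divide a closed cube in $O$ into $N^k$ equal cubes, and put $T=N^{k+1}$. On a small cube containing a flat zero, Taylor's formula gives $|F|\le C/T$. Join two zeros $v,v'$ in such a cube by
$$x(t)=\psi\big(v+\chi(t/T)(v'-v)\big),\qquad \chi(s)=3s^2-2s^3,\quad 0\le t\le T.$$
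This path starts and ends at rest, and its control is at most $C/T$. Its cost is therefore at most $C/T$. So the image under $g\circ\psi$ of the flat zeros in the large cube has outer measure at most $CN^k/T$, which tends to $0$. ∎

For $s>0$, let $\mathcal B_s$ be the union of the bottoms of all wells of depth at least $s$. Put $\mathcal B_0=K$.

**Lemma 5.** For each $\rho>0$, the wells of depth at least $\rho$ have only finitely many different bottoms. In particular, there are only countably many different sets $\mathcal B_s$.

*Proof.* Let $x,x'\in\mathcal B_\rho$ with $L|x-x'|^2<2\rho$. Suppose $x$ is in the bottom of a well $\Omega$ of depth at least $\rho$. On the segment $[x,x']$ we have $U<U(x)+\rho$, so $x'\in\Omega$ and $U(x')\ge U(x)$. By symmetry $U(x')=U(x)$, so $x'$ is also in the bottom of $\Omega$.

Partition the bounded set $\mathcal B_\rho$ into finitely many sets of diameter less than $\sqrt{2\rho/L}$. Every bottom in question is a union of some of them. ∎

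## 3. Flux balance at low temperature

### Admissible sequences

An *admissible sequence* consists of numbers $\beta=\beta_n\to\infty$ and solutions $Z=Z^n$ of (1). Each has its own grid, temperature, initial law, and chosen grid times $0=\tau_0<\tau_1<\cdots$. We require, as $n\to\infty$,
$$\sup_kh_k\to0,\qquad\sup_t|\beta\varepsilon_t-1|\to0,\qquad\sup_m|\tau_{m+1}-\tau_m-1|\to0.$$
We also require that for each $M$ there is $R$ with $\mathbb P(|Z_0|>R)\le e^{-M\beta}$ for large $n$.

We suppress $n$ from the notation. We write $A\lesssim A'$ for $A\le e^{o(\beta)}A'$. A quantity is *negligible* if it is $\lesssim e^{-M\beta}$ for every $M$. Put
$$\xi_m=Z_{\tau_m},\qquad\widehat H_m=\max_{\tau_m\le t\le\tau_{m+1}}H(Z_t).$$
Then $\xi$ is an inhomogeneous Markov chain. Let $\mathbb P_{m,z}$ be the law of the process started from $z$ at time $\tau_m$.

An annealing process with $h_k\to0$, together with grid times $t_n\to\infty$, gives an *attached* admissible sequence as follows. Put $\beta=(\log t_n)/E$ and $m_*=\lfloor t_n/2\rfloor$. Let $\xi_m$ be the state at time $\underline{t_n-m_*+m}$, restart the clock at $m=0$, and replace the temperature by $1/\beta$ after time $t_n$. This sequence is admissible by (3), and $\xi_{m_*}=Z_{t_n}$.

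We use Schilder's theorem in the following form [FW, Ch. 3]. Fix a bounded time interval and $a,\rho>0$, and let $\Xi=\sqrt{2/\beta}\,B$. Then
$$\mathbb P\big(\operatorname{dist}(\Xi,\{S\le a\})>\rho\big)\lesssim e^{-a\beta},\qquad\mathbb P(\|\Xi-f\|<\rho)\gtrsim e^{-\beta S(f)},\tag{6}$$
the second bound holding uniformly over $S(f)\le a$.

The same bounds hold for $\Xi_t=\int_0^t\sqrt{2\varepsilon_{\underline s}}\,dB_s$ when $\beta\varepsilon\to1$ uniformly. Indeed, this only introduces a deterministic time change tending to the identity, and $\{S\le a\}$ is equicontinuous.

**Lemma 6.** For an admissible sequence, the following bounds hold uniformly in $m$ and in $z$ in a compact set. All other parameters are independent of $n$.

(a) For each $M$ there is $R$ with $\mathbb P(|\xi_m|>R)\lesssim e^{-M\beta}$.

(b) For $j\ge0$, $\ \mathbb P_{m,z}(\widehat H_{m+j}\ge\ell)\lesssim e^{-\beta(\ell-H(z))}$. For $j\ge1$ and compact $F$, $\ \mathbb P_{m,z}(\xi_{m+j}\in F)\lesssim e^{-\beta\min_FV(z,\cdot)}$.

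(c) Given $z_0,z_1$ and $\alpha>0$, there are $j\ge1$ and a ball $G_0$ centred at $z_0$ such that, for every neighbourhood $G_1$ of $z_1$,
$$\mathbb P_{m,z}(\xi_{m+j}\in G_1)\gtrsim e^{-\beta(V(z_0,z_1)+\alpha)}\qquad(z\in G_0).$$
If $z_0\in K$, the same $G_0$ works for each larger $j$.

(d) Given $M$ and a neighbourhood $\mathcal N$ of $K$, there is $T$ such that for $m\ge T$ the event
$$\mathcal A_m=\{\xi_{m-j}\notin\mathcal N\text{ for all }0\le j<T\}$$
has probability $\lesssim e^{-M\beta}$.

*Proof.* Part (a) follows from Lemma 1.

By (2) and (6), on a bounded time interval the process started at $z$ is within any fixed distance of some path from $z$ of cost at most $a$, except with probability $\lesssim e^{-a\beta}$. It is within any fixed distance of a prescribed such path with probability $\gtrsim e^{-a\beta}$. These paths are equicontinuous, so the difference between $\tau_{m+j}-\tau_m$ and $j$ does not matter.

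Part (b) now follows from Lemma 3(a),(b).

For (c), take a nearly optimal path from $z_0$ to $z_1$ and move its starting point as in Lemma 3(b). If $z_0\in K$, the path may first wait at $z_0$ for any integer time.

For (d), use (a) to restrict to $|\xi_{m-T}|\le R$. By (5), for large $T$, every path of cost at most $M$ from this ball is as close to $K$ as we wish at one of the times $1,\dots,T$. ∎

### Windows and profiles

A *window* of an admissible sequence is a probability vector $w_m\propto e^{-\lambda|m-m_0|}$, $m\ge0$. The integer $m_0\ge0$ and the rate $0<\lambda=o(\beta)$ may depend on $n$. We have $w_{m\pm j}\lesssim w_m$ for fixed $j$. The total weight at distance at least $k$ from $m_0$ is at most $2e^{-\lambda k}$.

We use two kinds of window.

- An *initial window* has $m_0=0$, and $H(Z_0)\le\ell_0$ almost surely for a constant $\ell_0\ge0$.
- A *late window of scale* $s\in[0,E]$ has $\beta^{-1}\log m_0\to E$, $\ \lambda m_0/\beta\to\infty$, and $-\beta^{-1}\log\lambda\to s$. Its weight outside $[m_0/2,2m_0]$ is negligible.

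Let $\nu=\sum_mw_m\operatorname{Law}(\xi_m)$. These measures are exponentially tight by Lemma 6(a). So every subsequence has a further subsequence along which $\nu$ satisfies a large deviation principle at speed $\beta$, with a rate function $W$ that has compact sublevel sets [DZ, Lemma 4.1.23]. We work along such a subsequence and call
$$g=(W-U)|_K$$
a *profile* of the window.

**Lemma 7.**

(a) A profile $g$ is finite and continuous, and $g(K)$ is null. If $g$ is constant, then $g=0$.

(b) Put $g_0=\min g$ for a late window, and $g_0=\min\{\min g,-\ell_0\}$ for an initial window. For every $\ell$,
$$\sum_mw_m\,\mathbb P(\widehat H_m\ge\ell)\lesssim e^{-\beta(\ell+g_0)}.$$

*Proof.* (a) Lemma 6(c) gives $\nu(G_1)\gtrsim\nu(G_0)e^{-\beta(V(z_0,z_1)+\alpha)}$. Hence
$$W(z_1)\le W(z_0)+V(z_0,z_1).$$
Since $\min W=0$, the function $W$ is finite, and $\min_KW=0$ by Lemma 3(c). A constant profile therefore equals $\min_KW-\min_KU=0$. By Lemma 3(a), $g(x')-g(x)\le V(x',x)$, so Lemma 4 applies.

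(b) Fix $\alpha>0$ and $M$. Cover $K$ by the interiors of finitely many closed balls $A_i\subset\mathbb R^{2d}$ with centres $x_i\in K$, so small that
$$W\ge W(x_i)-\alpha\ \text{ and }\ |H-U(x_i)|\le\alpha\ \text{ on }A_i,\qquad V\ge V(x_i,x_{i'})-\alpha\ \text{ on }A_i\times A_{i'}.\tag{7}$$
This is possible because $W$ is lower semicontinuous and $H,V$ are continuous. Take $T$ from Lemma 6(d) for $\mathcal N=\bigcup A_i$.

For $m\ge T$, outside $\mathcal A_m$, one of the last $T$ states lies in some $A_i$. By the Markov property and Lemma 6(b), the terms with $m\ge T$ sum to
$$\lesssim\sum_i\nu(A_i)e^{-\beta(\ell-U(x_i)-\alpha)}+e^{-M\beta}\lesssim e^{-\beta(\ell+\min g-2\alpha)}+e^{-M\beta}.$$
The terms with $m<T$ are negligible for a late window. For an initial window they are $\lesssim e^{-\beta(\ell-\ell_0)}$ by Lemma 6(b). Let $\alpha\to0$ and $M\to\infty$. ∎

The next lemma is the central estimate.

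**Lemma 8 (cuts).** Let $\gamma\in(\min g,\max g)\setminus g(K)$. Put $K_-=\{g<\gamma\}$ and $K_+=\{g>\gamma\}$. Let $x_\pm$ minimize $U$ on $K_\pm$, and let $\Lambda$ be as in Lemma 3(d).

(a) For an initial window, $g(x_-)\ge-\ell_0$.

(b) For a late window of scale $s$,
$$\Lambda-U(x_+)>s,\qquad\Lambda-U(x_-)\ge s-(\gamma-\min g).$$

*Proof.* Let $\gamma_+=\min_{K_+}g>\gamma$. Fix $0<\alpha<(\gamma_+-\gamma)/2$ and $M>\Lambda+\gamma$. Choose balls as in (7), with radii less than $\frac13\operatorname{dist}(K_-,K_+)$, and choose $T$ as before. Let $\mathcal N_\pm$ be the union of the balls centred in $K_\pm$. These are disjoint neighbourhoods of $K_\pm$.

Set $\sigma_m=1$ if $\xi$ has visited $\mathcal N_-\cup\mathcal N_+$ by time $m$ and its latest visit was to $\mathcal N_-$. Otherwise set $\sigma_m=0$. Put $p_m=\mathbb E\sigma_m$ and
$$J_{\rm out}=\sum_mw_m\mathbb P(\sigma_m=1,\sigma_{m+1}=0),\qquad J_{\rm in}=\sum_mw_m\mathbb P(\sigma_m=0,\sigma_{m+1}=1).$$
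Summation by parts gives the exact identity
$$J_{\rm out}-J_{\rm in}=w_0p_0+\sum_{m\ge1}(w_m-w_{m-1})p_m.\tag{8}$$

*The outward flux is large.* Let $(x,x')\in K_-\times K_+$ attain $\Lambda$. Then $W(x)+V(x,x')<\Lambda+\gamma$. By Lemma 6(c), for some fixed $j$,
$$\sum_mw_m\mathbb P(\xi_m\in\mathcal N_-,\ \xi_{m+j}\in\mathcal N_+)\gtrsim e^{-\beta(\Lambda+\gamma)}.$$
Each of these events forces $\sigma$ to drop within $j$ steps. Hence
$$J_{\rm out}\gtrsim e^{-\beta(\Lambda+\gamma)}.\tag{9}$$

*The inward flux is smaller.* Suppose $\sigma$ rises between $m$ and $m+1$, where $m\ge T$. Outside $\mathcal A_m$, we then have $\xi_{m-j}\in\mathcal N_+$ for some $0\le j<T$, and $\xi_{m+1}\in\mathcal N_-$. For $x_i\in K_+$ and $x_{i'}\in K_-$, the symmetry in Lemma 3(a) gives
$$W(x_i)+V(x_i,x_{i'})\ge\gamma_++\Lambda.$$
By Lemma 6(b) and (7), the part of $J_{\rm in}$ with $m\ge T$ is $\lesssim e^{-\beta(\Lambda+\gamma_+-2\alpha)}+e^{-M\beta}$. By (9), this part is eventually at most $J_{\rm out}/2$. So (8) gives
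$$\tfrac12J_{\rm out}\le\Sigma+\sum_{m\ge1}(w_m-w_{m-1})p_m,\qquad\Sigma=w_0p_0+\sum_{m<T}w_m\mathbb P(\xi_{m+1}\in\mathcal N_-).\tag{10}$$

(a) For an initial window, $w_m\le\lambda$ and $w_{m-1}-w_m\ge\lambda w_m$. Thus (10) yields
$$\sum_{m\ge1}w_mp_m\le\sum_{m\le T}\mathbb P(\xi_m\in\mathcal N_-).$$
Since $p_m\ge\mathbb P(\xi_m\in\mathcal N_-)$, Lemma 6(b) gives
$$e^{-\beta W(x_-)}\lesssim\nu(\mathcal N_-)\le2\sum_{m\le T}\mathbb P(\xi_m\in\mathcal N_-)\lesssim e^{-\beta(U(x_-)-\alpha-\ell_0)}.$$
Let $\alpha\to0$.

(b) For a late window, $\Sigma$ is negligible and
$$|w_m-w_{m-1}|\le\lambda e^\lambda w_m\lesssim e^{-s\beta}w_m.$$
Because $\sum_{m\ge1}(w_m-w_{m-1})=-w_0\le0$, inequality (10) remains true with $p_m-1$ in place of $p_m$ in the sum over $m\ge1$.

For $m\ge T$ and outside $\mathcal A_m$, the event $\sigma_m=1$ forces a visit to $\mathcal N_-$ in the last $T$ steps, and $\sigma_m=0$ forces a visit to $\mathcal N_+$. So for both signs,
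$$e^{-\beta(\Lambda+\gamma)}\lesssim e^{-s\beta}\nu(\mathcal N_\pm)+e^{-M\beta}.$$
Using (7) and letting $\alpha\to0$, we get
$$\Lambda+\gamma\ge s+\min_{K_\pm}W\ge s+U(x_\pm)+\min_{K_\pm}g.$$
Both claims follow. ∎

**Corollary 9.**

(a) If an admissible sequence has $H(Z_0)\le\ell_0$, then for every $\ell$ and any integers $N=N_n\ge1$,
$$\frac1N\sum_{m<N}\mathbb P(\widehat H_m\ge\ell)\lesssim e^{-\beta(\ell-\ell_0)}.$$

(b) Let $0<\eta<s<\infty$, and let $x$ be in the bottom of a well $\Omega$ of depth at least $s$. Start the process at any time $\tau_m$ in a small enough ball around $x$. Then $X$ stays in $\Omega$ for the next $\lceil e^{(s-\eta)\beta}\rceil$ steps of $\xi$ with probability tending to $1$, uniformly in $m$ and in the starting point.

(c) For $s\ge0$, a profile of a late window of scale greater than $s$ satisfies $\min_Kg=\inf_{\mathcal B_s}g$.

(d) If a profile of a late window of scale $s$ has $\max g>0$, then $g>0$ on the bottom of some well of depth greater than $s$.

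*Proof.* By Lemma 7(a), either $g=0$ or the levels $\gamma$ allowed in Lemma 8 are dense in $(\min g,\max g)$.

(a) Take the initial window with $\lambda=1/N$, so that $w_m\ge c/N$ for $m<N$. Letting $\gamma\downarrow\min g$ in Lemma 8(a) shows that every profile has $\min g\ge-\ell_0$. Lemma 7(b) then gives the bound along a further subsequence of any subsequence, and hence along the whole sequence.

(b) Choose a ball in $\Omega\times\mathbb R^d$ on which $H\le U(x)+\eta/2$. To leave $\Omega$, the process must reach $H\ge U(x)+s$. By (a), this has probability $\lesssim e^{-\eta\beta/2}$ in the stated time. The bound is uniform, because any choice of starting times and starting points in the ball gives an admissible sequence.

(c), (d) Suppose $\Lambda>U(x_\pm)$. By Lemma 3(d), the component of $\{U<\Lambda\}$ containing $x_\pm$ has all its critical points in $K_\pm$. It is therefore a well of depth $\Lambda-U(x_\pm)$, and its bottom contains $x_\pm$ and lies in $K_\pm$. Apply Lemma 8(b), with $\gamma\downarrow\min g$ for (c) and with $\gamma>0$ for (d). ∎

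## 4. The upper bound

**Proposition 10.** Let $E>D_*$. Every profile of a late window satisfies $g\ge0$. Consequently, for every admissible sequence and all indices $m=m_n$ with $\beta^{-1}\log m\to E$,
$$\mathbb P(H(\xi_m)\ge\ell)\lesssim e^{-\beta\ell}.\tag{11}$$

*Proof.* For $0\le s<E$, let $\phi(s)$ be the infimum of $g(x)$ over all $x\in\mathcal B_s$ and all profiles $g$ of all late windows of all admissible sequences. The function $\phi$ is nondecreasing and at least $-\max_KU$. For $s>D_*$ we have $U=0$ on $\mathcal B_s$, so $\phi(s)\ge0$.

We claim that
$$\phi(s+\eta)\le\phi(s)+4\eta\qquad\text{whenever }\eta>0\text{ and }s+2\eta<E.\tag{12}$$

Take a late window with rate function $W$ and profile $g$, and take $x\in\mathcal B_s$. Let $G$ be a small ball around $x$ on which $H\ge U(x)-\eta$. Since $\nu(G)\gtrsim e^{-\beta W(x)}$, there is $m_1\in[m_0/2,2m_0]$ with
$$\mathbb P(\xi_{m_1}\in G)\gtrsim e^{-\beta W(x)}.$$
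Put $N=\lceil e^{(s-\eta)\beta}\rceil$. Uniformly for $m_1\le m<m_1+N$,
$$\mathbb P\big(H(\xi_m)\ge U(x)-\eta\big)\gtrsim e^{-\beta W(x)}.\tag{13}$$
If $s\le\eta$, this holds because $N=1$. If $s>\eta$, it follows from Corollary 9(b), because $U\ge U(x)$ throughout the well.

Now take the window centred at $m_1$ with $\lambda=e^{-(s+2\eta)\beta}$. It is late, of scale $s+2\eta$, and it gives these $N$ indices total weight $\gtrsim e^{-3\eta\beta}$. By Corollary 9(c), each of its profiles has minimum at least $\phi(s+\eta)$. Comparing (13) with Lemma 7(b), we get
$$W(x)+3\eta\ge U(x)-\eta+\phi(s+\eta).$$
That is, $\phi(s+\eta)\le g(x)+4\eta$. Taking the infimum proves (12).

By (12), $\phi$ is continuous on $[0,E)$. By Lemma 5, it takes only countably many values. It is therefore constant. Since $E>D_*$, we conclude that $\phi(0)\ge0$.

For (11), apply Lemma 7(b) to the window with $m_0=m$ and $\lambda=1$, which has $w_m\ge1/3$. ∎

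Applying (11) to attached sequences proves the upper bound in Theorem 1(i).

## 5. The lower bound and the threshold

In this section, $Z$ is an annealing process with $h_k\to0$.

**Lemma 11.** If a well $\Omega$ has depth greater than $E$, then with positive probability $X_t\in\Omega$ for all large $t$.

*Proof.* We may assume that the level $\ell$ of $\Omega$ is finite. The critical values of $U$ form a compact null set, by Sard's theorem. So we can choose $\ell_0<\ell_1$ in $(\min_\Omega U,\ \ell-E)$ such that $[\ell_0,\ell_1]$ contains no critical value. Put
$$G=\{(x,y):x\in\Omega,\ H<\ell_0\},\qquad\mathcal N=\{H\notin[\ell_0,\ell_1]\}.$$
Then $\mathcal N$ is a neighbourhood of $K$.

Start at a grid time $t$ from a point of $G$. Put $\beta=(\log t)/E$, observe the process at the times $\underline{t+m}$, and freeze the temperature after time $5t$. Along any sequence $t\to\infty$, with any starting points, this is admissible.

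Take $T$ from Lemma 6(d) with $M=1$, and put $N=\lceil3t\rceil$. Corollary 9(a) has two consequences.

- The energy reaches $\ell$ within $N$ steps with probability $\lesssim e^{-\beta(\ell-\ell_0-E)}$.
- By averaging, some deterministic block of $T$ consecutive indices in $[2t,3t)$ satisfies $\sum_{m\in\text{block}}\mathbb P(H(\xi_m)\ge\ell_1)\lesssim e^{-\beta(\ell_1-\ell_0)}$.

Except with probability $\lesssim e^{-\beta}$, this block contains a visit to $\mathcal N$. At such a visit, $H<\ell_1$ implies $H<\ell_0$.

So there is $\kappa>0$ such that, for all large $t$ and all starting points in $G$, the following holds with probability at least $1-t^{-\kappa}$: the process returns to $G$ at an observation time in $[2t,5t]$, and $X$ has not left $\Omega$ before then. Iterating at these return times, $X$ stays in $\Omega$ forever with probability at least $1-\sum_{j\ge0}(2^jt)^{-\kappa}$. This is positive for large $t$.

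Finally, Lemma 6(a),(c) show that $\mathbb P(Z_t\in G)>0$ for arbitrarily large grid times $t$. ∎

If $E<D_*$, apply Lemma 11 to a well of depth greater than $E$ with $\min_\Omega U>0$. This proves Theorem 1(ii).

Now let $E>D_*$. Call a well $\Omega$ *full* if, along grid times,
$$\mathbb P(X_t\in\Omega)\ge t^{-(\min_\Omega U)/E-o(1)}.$$
By Lemma 11, every well of depth greater than $E$ is full.

**Lemma 12.** Let $0\le s\le E$, and suppose that all wells of depth greater than $s$ are full. Consider the sequence attached to $(t_n)$. Let the integers $N=N_n\to\infty$ satisfy $N=o(t_n)$ and $\beta^{-1}\log N\to s$. Let $x\in K$ and let $G_0$ be a neighbourhood of $x$. Then, along a subsequence, there are $j_n\in[N/2,N]$ with
$$\mathbb P(\xi_{m_*-j_n}\in G_0)\gtrsim e^{-\beta U(x)}.$$

*Proof.* Take the window with $m_0=m_*-\lfloor3N/4\rfloor$ and $\lambda=\beta(\log N)/N$. It is late, of scale $s$, and its weight outside $[m_*-N,\,m_*-N/2]$ is negligible. It suffices to show that its profile satisfies $g\le0$.

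By Proposition 10 and Lemma 7(b), $W\ge H$ everywhere. Suppose $\max g>0$. Corollary 9(d) gives a well $\Omega$ of depth greater than $s$ with $g>0$ on its bottom. Then $W>\min_\Omega U$ at every point of the closed set $\overline\Omega\times\mathbb R^d$, and $W$ attains its minimum on that set. But $\Omega$ is full, so $\nu(\Omega\times\mathbb R^d)\gtrsim e^{-\beta\min_\Omega U}$. This contradicts the large deviation upper bound for $\nu$. ∎

**Lemma 13.** Every well is full.

*Proof.* Wells with the same bottom are nested, and their union is a well with that bottom. If $\Omega\subset\Omega'$ have the same bottom, then $\inf_{\Omega'\setminus\Omega}U>\min_\Omega U$. By the upper bound of Theorem 1, $\Omega$ is then full if and only if $\Omega'$ is full.

Suppose some well is not full. By these remarks and Lemma 5, there is a non-full well $\Omega$ of maximal depth $D$, and $0<D\le E$. Choose $x$ in its bottom, $\alpha>0$, and grid times $t_n\to\infty$ such that
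$$\mathbb P(X_{t_n}\in\Omega)\le e^{-\beta(U(x)+3\alpha)}.\tag{14}$$
Work with the attached sequence.

Apply Lemma 6(c) with $z_0=z_1=x$. It gives $j_0$ and a ball $G_0$ from which any fixed neighbourhood of $x$ is reached in $j_0$ steps with probability $\gtrsim e^{-\alpha\beta}$. Combine this with Corollary 9(b). For each fixed $\eta\in(0,D)$ and all large $n$,
$$\mathbb P_{m,z}(\xi_{m+j}\in\Omega\times\mathbb R^d)\ge e^{-2\alpha\beta}\qquad\big(m\ge0,\ z\in G_0,\ j_0\le j\le e^{(D-\eta)\beta}\big).$$
Here $G_0$ and $j_0$ do not depend on $\eta$. So the bound remains true with $\eta=\eta_n$ if $\eta_n\to0$ slowly enough, and we may assume $\eta_n\beta\to\infty$.

Apply Lemma 12 with $s=D$ and $N=\lfloor e^{(D-\eta_n)\beta}\rfloor$. By the Markov property, along a subsequence,
$$\mathbb P(X_{t_n}\in\Omega)\gtrsim e^{-\beta(U(x)+2\alpha)}.$$
This contradicts (14). ∎

**Proof of the lower bound in Theorem 1(i).** Let $G$ be open, $z_1\in G$ and $\alpha>0$. Take the sequence attached to arbitrary grid times $t_n\to\infty$.

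By Lemma 3(c), there is $x\in K$ with $V(z_1^*,x)=0$. Then $U(x)+V(x,z_1)=H(z_1)$ by Lemma 3(a). Lemma 6(c) gives $j_0$ and a ball $G_0$ around $x$ such that, for each fixed $j\ge j_0$ and all large $n$,
$$\mathbb P_{m,z}(\xi_{m+j}\in G)\ge e^{-\beta(V(x,z_1)+2\alpha)}\qquad(m\ge0,\ z\in G_0).$$
This holds simultaneously for $j_0\le j\le N_n$ if $N_n\to\infty$ slowly enough.

By Lemma 13, we may apply Lemma 12 with $s=0$. Along a subsequence it gives
$$\mathbb P(Z_{t_n}\in G)\gtrsim e^{-\beta(H(z_1)+2\alpha)}.$$
Since $(t_n)$, $z_1$ and $\alpha$ were arbitrary, the lower bound follows.

Finally, the infimum of $H$ over each of the sets $\{U(x)>\delta\}$ and $\{U(x)\ge\delta\}$ is $\delta$. This completes the proof of Theorem 1. ∎

## 6. Steps that do not vanish

We prove Theorem 2. Throughout, $t$ is a grid time.

**Step 1: one level at a time.** Given $\delta,\alpha>0$, there is $h=h(U,\bar b,E,\delta,\alpha)>0$ such that $\limsup h_k\le h$ implies
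$$\mathbb P(H(Z_t)\ge\delta)\le t^{-(\delta-\alpha)/E}\quad\text{for all large }t.\tag{15}$$

Suppose not. Then for each $n$ there is an annealing process with $\limsup h_k\le1/n$ that violates (15) at arbitrarily large times. Choose such a time $t_n\ge n$ so large that:

- after time $t_n/3$, the steps are at most $2/n$ and (3) holds;
- $|\varepsilon_t(\log t_n)/E-1|\le1/n$ on $[t_n/3,t_n]$.

Apply the construction of attached sequences to the $n$-th process at time $t_n$. The constant in (3) does not depend on the process, so the result is admissible. This contradicts (11).

**Step 2: intervals without critical values.** Choose $\eta'\in(0,1)$ with $\theta:=(1-\eta')/(1+\eta')\ge1-\eta/4$. Assume $\limsup h_k<\min\{\bar h,\bar h_{\eta'},\frac12\}$. Let $0<a<A$, and suppose $[a,A]$ contains no critical value. We claim that for each $\delta>2a/\theta$ there is $T$ with
$$\mathbb P(H(Z_t)\ge\delta)\le\sum_{j=0}^T\mathbb P\big(H(Z_{\underline{t-j}})\ge A\big)+t^{-(\theta\delta-2a)/E+o(1)}.\tag{16}$$

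Work on the event that $H(Z_{\underline{t-j}})<A$ for $0\le j\le T$, and fix $\rho>0$. We use (6) and the first inequality in (2), which holds for every grid. Except with probability $t^{-(\theta\delta-2a)/E+o(1)}$, the process on $[\underline{t-T},t]$ is within $\rho$ of a curve $\zeta=\Psi(Z_{\underline{t-T}},f)$ with $S(f)\le\theta\delta-2a$. Here $\Psi$ is started at time $\underline{t-T}$. By (4), all such curves stay in one compact set.

Choose $A'>A$ so that $[a,A']$ still contains no critical value. Then $|b|$ has a positive lower bound on $\{a\le H\le A'\}$. If $T$ is large, (5) shows that $H(\zeta)\notin[a,A']$ at one of the times $\underline{t-j}$. If $\rho$ is small, this forces $H(\zeta)<a$ at that time.

Applying (4) from that grid time gives $\theta H(\zeta_t)\le a+(\theta\delta-2a)$, so $H(\zeta_t)\le\delta-a$. For small $\rho$ it follows that $H(Z_t)<\delta$. This proves (16).

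**Step 3: all levels.** Choose $\delta_0>0$ so that $(0,\delta_0]$ contains no critical value. Choose $\delta_1>\delta_0$ with $\eta\delta_1/8>\max_KU$.

Apply Step 1 at finitely many levels and use monotonicity in $\delta$. This gives $h_*>0$, small enough also for Step 2, such that $\limsup h_k\le h_*$ implies
$$\mathbb P(H(Z_t)\ge\delta)\le t^{-(1-\eta/2)\delta/E+o(1)}\tag{17}$$
for all $\delta\in[\delta_0,\delta_1]$.

For the other values of $\delta$, use (16) with $a=\eta\delta/8$, so that $\theta\delta-2a\ge(1-\eta/2)\delta$.

- If $\delta<\delta_0$, take $A=\delta_0$ and bound the sum in (16) by (17) at level $\delta_0$.
- If $\delta>\delta_1$, take $A$ large and bound the sum by (3).

So (17) holds for every $\delta>0$, which proves Theorem 2. ∎

## 7. Overdamped dynamics

Theorems 1 and 2 also hold on $\mathbb R^d$ with $b=-\nabla U$, $H=U$, and noise $\sqrt{2\varepsilon_{\underline t}}\,dB_t$. This covers the overdamped diffusion and its explicit Euler scheme.

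The kinetic structure was used only in Lemmas 1–4. Write $p=\nabla U(x)$, let $z^*=z$, and define the control of a path by $u=\dot x+p$. The proofs change as follows.

- In Lemma 1, take $R=|x|^2$.
- In Lemma 2, take $\mathcal L=U$ and $Q=|p|^2+|u|^2$. Then $\dot{\mathcal L}=p\cdot u-|p|^2+p\cdot\omega\le\frac{1+\eta}4|u|^2-\frac\eta8Q+p\cdot\omega$.
- In Lemma 3, $\dot U=\frac14|u|^2-\frac14|u-2p|^2$, and the reversed path has control $2p-u$. Endpoints are moved by affine corrections.
- In Lemma 4, the same path has cost at most $C/T$.

The rest of the argument is unchanged.
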